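# Minimum Quotients of Strongly Quotient-Bounded Polymatroids: Derandomization and Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Chekuri and Zhu showed that random contraction finds a minimum quotient of a $c$-strongly-quotient-bounded polymatroid with rank $r$ and $n$ elements in time $(rn)^{O(c)}$. They asked for a deterministic polynomial-time algorithm. We give one, and it lists all minimum quotients. We also determine the exponents in their theorem. For fixed $c$ there are $O(rn^c)$ minimum quotients, and a randomized algorithm finds one with $O(rn^{c+1}\log^2 r)$ oracle calls. In both bounds, neither the exponent of $r$ nor that of $n$ can be lowered.

## 1 Introduction

A minimum cut of a graph can be found by contracting random edges until two vertices remain. Karger [Kar93] proved that every minimum cut survives this process with inverse-quadratic probability, which also bounds the number of minimum cuts. Non-uniform variants later handled hypergraphs and hedgegraphs [GKP17, CXY21, FPZ23]. Chandrasekaran, Chekuri and Zhu [CCZ26] placed these algorithms in a common setting, which we now recall.

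**Polymatroids and quotients.** A *polymatroid* is a monotone submodular function $f:2^{\mathcal N}\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$. We write $n=|\mathcal N|$ and call $r=f(\mathcal N)$ the *rank*. Let $\operatorname{span}(A)=\{e: f(A+e)=f(A)\}$. A set is *closed* if it equals its span, and a *quotient* is the complement of a closed set. A *minor* is obtained by choosing disjoint sets $A,S$ and taking the function $T\mapsto f(A\cup T)-f(A)$ on subsets of $S$.

In **Min-Quotient**, we have an evaluation oracle for $f$ and seek a smallest non-empty quotient. We denote its size by $q$.

**Definition 1** ([CCZ26]). Let $c\ge1$ be an integer. A polymatroid is *$c$-strongly-quotient-bounded* if each of its minors $h:2^S\to\mathbb Z_{\ge0}$ of positive rank has a non-empty quotient $Q$ with
$$|Q|\cdot h(S)\le\sum_{e\in S}(h(e)+c).\tag{1}$$

Graphs and hypergraphs give examples with $c=1$. Hedgegraphs of span at most $c$, in which each hedge is a union of at most $c$ hyperedges, give examples for every $c$ [CCZ26, Section 7]. For connected instances, the minimum quotients are the minimum cut-sets.

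Theorem 1 of [CCZ26] solves Min-Quotient for this class in randomized time $(rn)^{O(c)}$. Its proof bounds the number of minimum quotients by $O(r^{c+1}n^{c+1})$. The first open question of that paper is whether the problem is solvable in deterministic polynomial time.

### 1.1 Our Results

We answer this question and determine the exponents. Throughout, $c$ is fixed. Implied constants may depend on $c$, except those in exponents, which are absolute. We read $\log r$ as $\log_2(2r)$.

1. All minimum quotients can be listed deterministically in time $(rn)^{O(c)}$ (Theorem 1).
2. There are $O(rn^c)$ minimum quotients, and a randomized algorithm finds one with $O(rn^{c+1}\log^2r)$ oracle calls (Theorem 2).
3. For $r=(c+1)n^i$ and every fixed $i\ge0$, the count is tight up to a constant factor and the number of oracle calls is tight up to $O(\log^2r)$. The count is tight up to $O(\log^{c+1}r)$ for essentially all $r$ (Theorem 3).

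| | [CCZ26] | This paper | Lower bound, $r=(c+1)n^i$ |
|---|---|---|---|
| Deterministic time | open | $(rn)^{O(c)}$ | |
| Minimum quotients | $O(r^{c+1}n^{c+1})$ | $O(rn^c)$ | $\Omega(rn^c)$ |
| Randomized oracle calls | $(rn)^{O(c)}$ | $O(rn^{c+1}\log^2r)$ | $\Omega(rn^{c+1})$ |

The deterministic algorithm does not attain the optimal exponent: its exponent is a large constant multiple of $c$. As in [CCZ26], elements are unweighted.

**Techniques.** The deterministic algorithm maintains a list that approximates every optimum within distance $s$, and it shrinks $s$ geometrically. A packing bound keeps the list short. To extend an incomplete list, we contract a sample that rules out all its current members.

This sample needs two properties. One concerns the unknown optimum, and we obtain it from an expander walk. The other concerns the polymatroid, and we obtain it by conditional expectations. Applying one common shift to all the walks secures both.

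For the counting bound, the analysis in [CCZ26] pays once to reach small rank and again to enumerate there. We use a potential that depends on the whole distribution of element ranks. It shows that these two costs cannot both be large.

### 1.2 Related Work

Cong, Xu and Zhao derandomized contraction for matroids by packing bases [CXZ26a] and extended the approach to rank reduction [CXZ26b]. Minimum cut-sets of hypergraphs can be listed deterministically using terminal cuts [BCW21]. For hedgegraphs, a deterministic logarithmic approximation appears in [CCWZ25]. An exact deterministic algorithm appears in [WW26] for hedges with boundedly many components on the whole vertex set, isolated vertices included. These algorithms do not solve Min-Quotient for the class in Definition 1.

We use several known ideas. The separate treatment of elements of nearly full rank, and the binomial weights in Section 3.2, come from [CXY21, CCZ26]. Branching during contraction comes from [KS96, FPZ23]. Section 3.3 uses pessimistic estimators [Rag88]. The oracle lower bound hides a single set, as is standard for matroids [JK82].

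## 2 Preliminaries

Let $f$ be $c$-strongly-quotient-bounded with $r\ge1$. The *corank* $g(A)=r-f(A)$ is non-increasing and supermodular. We call $A$ *live* if $g(A)\ge1$, and we call a live closed set a *flat*. Thus non-empty quotients are the complements of flats, and a maximum flat has size $M=n-q$.

The *distance* between two sets is the size of their symmetric difference. We write $x^+=\max\{x,0\}$.

Suppose that $A$ is live and $A\cup S$ is not. The corresponding minor has rank $g(A)$, and (1) for this minor is equivalent to
$$\sum_{e\in S}(g(A+e)-c)\le g(A)\,|S'|\quad\text{for some }S'\subseteq S\text{ with }A\cup S'\text{ live}.\tag{2}$$
Our upper bounds use Definition 1 only through the following consequence.

**Lemma 1.** *If $A$ is live and $S\cap\operatorname{span}(A)=\emptyset$, then some flat $P\supseteq A$ satisfies*
$$\sum_{e\in S}(g(A+e)-c)^+\le g(A)\,|P\cap S|.$$

*Proof.* Discard from $S$ the elements with $g(A+e)\le c$. If $A\cup S$ is now live, take its span. Otherwise apply (2) and take the span of $A\cup S'$. ∎

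## 3 Min-Quotient in Deterministic Polynomial Time

**Theorem 1.** *A deterministic algorithm lists all minimum non-empty quotients of a $c$-strongly-quotient-bounded polymatroid in time $(rn)^{O(c)}$.*

**Corollary 1.** *For every fixed $c$, all minimum cut-sets of a connected hedgegraph of span at most $c$ can be listed in deterministic polynomial time.*

### 3.1 Deterministic Algorithm

Let $n_0$ be the original number of elements. Add elements of rank zero until $n$ is a prime between $10^6n_0$ and $2\cdot10^6n_0$, and identify $\mathcal N$ with $\mathbb Z_n$. This preserves Definition 1 and all quotients. Assume for now that $M$ is known.

Put $R=n^cr^{c+2}$ and $\varepsilon=10^{-4}$. The algorithm works at a *scale* $s\in[1,n_0]$, and we write $\alpha=\varepsilon s$.

**Definition 2.** A set $C$ is a *center for $A$* if some flat $P\supseteq A$ satisfies $|C\setminus P|\le\alpha$ and $|C\cap P|\ge M-\alpha$. A *center* is a center for $\emptyset$.

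For such $C$ and $P$, we have $\big||C|-M\big|\le\alpha$ and $|C\triangle P|\le2\alpha$. The algorithm rests on three lemmas. In the last two, $B$ is a set with $\big||B|-M\big|\le s$.

**Lemma 2.** *A family of centers at pairwise distance greater than $10\alpha$ has at most $8R^2$ members.*

**Lemma 3.** *A procedure $\mathrm{Center}(B,A)$ takes a live set $A$, runs in time $R^{O(1)}$, and either fails or returns a center for $A$. It does not fail if $A$ lies in a maximum flat within distance $s$ of $B$.*

**Lemma 4.** *A procedure $\mathrm{Separate}(B,\mathcal L)$ takes a list $\mathcal L$ of at most $8R^2$ centers, runs in time $R^{O(1)}$, and returns a family of live sets with the following property. Let $H$ be a maximum flat within distance $s$ of $B$ and at distance greater than $s/4$ from every member of $\mathcal L$. Then the family contains a set $A\subseteq H$ such that*
$$|C\setminus P|>11\alpha\quad\text{for every }C\in\mathcal L\text{ and every flat }P\supseteq A.$$

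> **Algorithm 1.** Set $s=n_0$, and let the only member of $\mathcal B$ be the set of added elements. While $s\ge1$:
>
> 1. Set $\mathcal L=\emptyset$.
> 2. For every $B\in\mathcal B$ with $\big||B|-M\big|\le s$ and every $A\in\mathrm{Separate}(B,\mathcal L)$, run $\mathrm{Center}(B,A)$. As soon as an output is at distance greater than $10\alpha$ from all members of $\mathcal L$, add it to $\mathcal L$ and restart this step.
> 3. Set $\mathcal B\leftarrow\mathcal L$ and $s\leftarrow s/4$.
>
> Return $\mathcal B$.

*Proof of Theorem 1.* We show that every maximum flat is always within distance $s$ of a member of $\mathcal B$. This holds initially.

Suppose that Step 2 ends while a maximum flat $H$ is at distance greater than $s/4$ from all of $\mathcal L$. Choose $B\in\mathcal B$ within distance $s$ of $H$, and let $A\subseteq H$ be given by Lemma 4. By Lemma 3, the last pass computed a center $C'$ for $A$. So some flat $P\supseteq A$ has $|C'\setminus P|\le\alpha$. Every $C\in\mathcal L$ then satisfies
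$$|C\setminus C'|\ge|C\setminus P|-|C'\setminus P|>10\alpha.$$
Hence $C'$ would have been added, a contradiction.

At termination $s<1$, so $\mathcal B$ contains all maximum flats. There are $O(\log n)$ scales. By Lemma 2, each has at most $8R^2$ restarts and lists of size at most $8R^2$. The total time is $R^{O(1)}$.

Finally, run the algorithm for every candidate value of $M$, stopping any run that exceeds this time bound. Among all returned sets, keep the largest flats and output their complements. ∎

### 3.2 Weights and Centers

Define $G(A)=\gamma(g(A))$, where
$$\gamma(0)=0,\qquad\gamma(x)=n^{x-1}\ \ (1\le x\le c),\qquad\gamma(x)=n^c\,x\binom{x}{c+1}\ \ (x>c).$$
The function $G$ is non-increasing. It lies in $[1,R]$ on live sets and vanishes on all others.

**Lemma 5.** *For every live $A$ and every $S\subseteq\mathcal N$, some flat $P\supseteq A$ satisfies $\sum_{e\in S}G(A+e)\le|P\cap S|\,G(A)$. In particular, $\sum_{e\in\mathcal N}G(A+e)\le M\,G(A)$.*

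*Proof.* Choose a flat $P\supseteq A$ maximizing $|P\cap S|$. Each element of $\operatorname{span}(A)$ lies in $P$ and contributes $G(A)$, so we may assume $S\cap\operatorname{span}(A)=\emptyset$. Put $m=|P\cap S|$, $x=g(A)$ and $x_e=g(A+e)<x$.

If $m=0$, then $x_e=0$ for all $e\in S$. If $m\ge1$ and $x\le c$, each term is at most $G(A)/n$. Both cases give the claim.

Now let $m\ge1$ and $x>c$. For $x_e>c$,
$$\frac{\binom{x_e}{c+1}}{\binom{x}{c+1}}=\frac{x_e-c}{x}\prod_{i=0}^{c-1}\frac{x_e-i}{x-1-i}\le\frac{x_e-c}{x}.$$
By Lemma 1, these elements contribute at most $mn^c(x-1)\binom{x}{c+1}$ in total. The others contribute at most $n^c\le mn^c\binom{x}{c+1}$. The sum is at most $mG(A)$. ∎

**Lemma 6.** *Let $A$ be live and put $p_e=G(A+e)/G(A)$. If $\sum_ep_e^2>M-\alpha/2$, then $C=\{e:p_e\ge1/2\}$ is a center for $A$.*

*Proof.* Lemma 5 gives $\sum_ep_e\le M$, so $\sum_ep_e(1-p_e)\le\alpha/2$. Hence $\sum_{e\in C}(1-p_e)\le\alpha$ and $\sum_{e\notin C}p_e^2\le\alpha/2$. It follows that $\sum_{e\in C}p_e\ge\max\{|C|,M\}-\alpha$. Apply Lemma 5 with $S=C$. ∎

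*Proof of Lemma 2.* Let $P_1,\dots,P_k$ be flats witnessing the centers. Their sizes lie in $[M-\alpha,M]$ and their pairwise distances exceed $6\alpha$. Therefore $|P_i\setminus P_j|>2\alpha$ for $i\ne j$.

Let $A_t$ contain each element independently with probability $1-e^{-t}$. By Lemma 5,
$$\frac{d}{dt}\mathbb E\,G(A_t)=\mathbb E\sum_e\big(G(A_t+e)-G(A_t)\big)\le-(n-M)\,\mathbb E\,G(A_t).$$
So $A_t$ is live with probability at most $Re^{-(n-M)t}$.

Take $t=\ln(2k)/(2\alpha)$. The event $A_t\subseteq P_i$ has probability at least $e^{-(n-M+\alpha)t}$. Conditioned on it, $A_t$ lies in another given $P_j$ with probability at most $1/(2k)$. Summing the probabilities that $A_t$ lies in $P_i$ alone gives $\frac k2e^{-\alpha t}\le R$. This is $k\le8R^2$. ∎

### 3.3 Choosing the Samples

Put $L=\lceil K\ln R\rceil$, where $K$ is a sufficiently large absolute constant. Fix an absolute constant $\theta\in(0,1)$, an integer $k\le n$, a live set $A_0$, and a function $F\in\{G,G^2\}$.

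An *experiment* has $L$ batches of $k$ slots each. It is specified by a *reference set* $C$ and two *offsets* $o_t,o'_t\in\mathbb Z_n$ for each slot $t$. Once a *shift* $z_t\in\mathbb Z_n$ is chosen, slot $t$ offers the *optional element* $z_t+o_t$ and the *forced element* $z_t+o'_t$.

A *run* starts with the set $A_0$ and weight $1$, and processes the batches in order.

- It may skip a batch, multiplying its weight by $1-\theta$, or enter it, multiplying its weight by $\theta$.
- In each slot of an entered batch, it adds the forced element if that element lies in $C$.
- If the optional element of such a slot lies outside $C$, the run may add it or not. Neither choice changes the weight.

Runs that make different choices count as different, even if they build the same set. Define
$$\Phi=\sum_{\text{runs}}\text{weight}\cdot F(\text{final set}).$$
For a number $\mu$, put $\beta(C)=1+(\mu-|C|)/n$ and $\rho(C)=1-\theta+\theta\beta(C)^k$.

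**Lemma 7.** *Consider $J$ experiments whose reference sets satisfy $k\big|\mu-|C|\big|\le n/4$. In time $(JR)^{O(1)}$ we can do one of the following:*

*(a) find a live $A\supseteq A_0$ with $\sum_eF(A+e)>\mu F(A)$;*

*(b) find one choice of shifts, common to all experiments, such that*
$$\sum_{\text{experiments}}\Phi/\rho(C)^L\le J\,F(A_0),$$
*and list all runs whose final sets are live.*

*Proof.* We fix the shifts one at a time, maintaining all partial runs with live sets. If any such set satisfies (a), we stop.

Otherwise, consider a partial run with set $A$ that has entered the current batch. Let $u$ and $u'$ be the optional and forced elements of the next slot. Put $A'=A\cup(\{u'\}\cap C)$. Since $F$ is non-increasing, the sum of $F$ over the continuations of this run is at most
$$F(A')+\mathbf 1[u\notin C]\,F(A+u).$$
For a uniformly random shift, each of $u,u'$ is uniform. The expectation of this expression is therefore
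$$\frac1n\Big(\sum_eF(A+e)+(n-|C|)F(A)\Big)\le\beta(C)F(A).$$

Give a partial run in batch $\ell$ the value
$$\text{weight}\cdot F(A)\cdot\beta(C)^{k'}\rho(C)^{-\ell}.$$
Here $k'$ is the number of remaining slots if the run entered this batch, and is zero if it skipped it. The initial total value, with $\ell=0$, is $JF(A_0)$. Starting a new batch preserves the total. Processing a slot does not increase it in expectation. We try all $n$ shifts and keep one that does not increase it.

All factors $\beta(C)^{k'}$ and $\rho(C)$ lie in $[1/2,2]$. Thus each live partial run has value at least $2^{-O(L)}$, and there are at most $JR^22^{O(L)}=JR^{O(1)}$ of them at any time. All values are rationals of polynomial length. The final total gives (b). ∎

The next lemma bounds $\Phi$ from below, for any choice of shifts.

**Lemma 8.** *Fix $C$, the shifts and the optional offsets. Let $\Phi_y$ be the value of $\Phi$ when all forced offsets equal $y$. Let $P\supseteq A_0$ be a flat, let $\nu$ count the slots with optional element in $P\setminus C$, and suppose $\pi:=k|C\setminus P|/n\le1$. Then*
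$$\ln\Big(\frac1n\sum_y\Phi_y\Big)\ge(1-\pi)\,\nu\ln(1+\theta)+\pi L\ln(1-\theta).$$

*Proof.* Runs that stay inside $P$ have $F\ge1$, and their total weight is a product over batches. A batch with a forced element in $C\setminus P$ contributes $1-\theta$. For uniform $y$, this happens with probability at most $\pi$.

Otherwise, if $j$ slots of the batch have optional element in $P\setminus C$, it contributes $1-\theta+\theta2^j\ge(1+\theta)^j$. Take logarithms, average over $y$, and apply Jensen's inequality. ∎

### 3.4 Finding a New Center

*Proof of Lemma 3.* Use the parameters
$$A_0=A,\quad F=G^2,\quad\mu=M-\alpha/2,\quad\theta=\eta=\varepsilon/24,\quad k=\lfloor\eta n/s\rfloor.$$
With $\kappa=k/n$, we have $\eta/2\le\kappa s\le\eta$. For each pair $(y_1,y_2)\in\mathbb Z_n^2$, form an experiment with reference $B$, all optional offsets $y_1$, and all forced offsets $y_2$.

Apply Lemma 7. In case (a), return the center given by Lemma 6. In case (b), fail.

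Suppose case (b) occurs although a maximum flat $H\supseteq A$ is within distance $s$ of $B$. Let $\bar\Phi$ be the average of $\Phi$ over the experiments, and put $x=\kappa(\mu-|B|)$. Since $|x|\le2\kappa s\le2\eta$, we have $\ln\rho(B)\le\theta(x+x^2)$. Hence
$$\ln\bar\Phi\le2\ln R+L\theta\kappa\,(M-|B|-\alpha/2+4\eta s).$$

Now apply Lemma 8 to $H$. Here $\pi=\kappa|B\setminus H|\le\eta$, and the average of $\nu$ over $y_1$ is $L\kappa|H\setminus B|$. Jensen's inequality gives
$$\begin{aligned}\ln\bar\Phi&\ge L\theta\kappa\big((1-2\eta)|H\setminus B|-(1+2\eta)|B\setminus H|\big)\\&\ge L\theta\kappa\,(M-|B|-2\eta s).\end{aligned}$$
Together these bounds imply
$$2\ln R\ge L\theta\kappa(\alpha/2-6\eta s)\ge L\eta^2\varepsilon/8,$$
which is false for large $K$. ∎

For Lemma 4 we need two published facts. First, the Margulis–Gabber–Galil graphs are explicit $8$-regular graphs on $\mathbb Z_n^2$ whose non-trivial normalized eigenvalues have absolute value at most a constant $\lambda<1$ [HLW06, Section 8].

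Second, let $v_1,\dots,v_L$ be a random walk in such a graph with uniform starting point. For any functions $\phi_1,\dots,\phi_L$ from its vertices to $[0,1]$, Healy [Hea08] proved that
$$\Pr\Big[\Big|\sum_\ell\phi_\ell(v_\ell)-\sum_\ell\mathbb E\phi_\ell\Big|\ge\delta L\Big]\le2e^{-\delta^2(1-\lambda)L/4}.\tag{3}$$

*Proof of Lemma 4.* Use the parameters
$$A_0=\emptyset,\quad F=G,\quad\mu=M,\quad\theta=1/2,\quad k=\lfloor n/(10s)\rfloor.$$
Thus $1/20\le ks/n\le1/10$.

There are $n^28^{L-1}=R^{O(1)}$ walks. Given a walk with $v_\ell=(\sigma_\ell,\tau_\ell)$, assign the optional offset $\sigma_\ell+i\tau_\ell$ to slot $i\in\{0,\dots,k-1\}$ of batch $\ell$. With these optional offsets, form the following experiments:

- one *main experiment*, with reference $B$ and forced offsets equal to the optional ones;
- for each $C\in\mathcal L$ and $y\in\mathbb Z_n$, one experiment with reference $C$ and all forced offsets equal to $y$.

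Apply Lemma 7 to the experiments of all walks together. Lemma 5 excludes case (a). Return all live final sets of runs of the main experiments.

Call a walk *light* if its experiments satisfy
$$\sum\Phi/\rho(C)^L\le2(n|\mathcal L|+1)R.$$
At least half of the walks are light, by Markov's inequality. The right side is at most $18nR^3$.

*Choosing a walk.* Let $H$ be as in the statement. For each $C\in\mathcal L$, we have $|H\setminus C|>(s/4-\alpha)/2\ge s/10$. Choose $D_C\subseteq H\setminus C$ of size $\lceil s/10\rceil\le s$.

Call a batch *clean* if none of its optional elements lies in $B\setminus H$. Call it *useful for $C$* if it is clean and has an optional element in $D_C$.

The shifts are now fixed. For uniform $v_\ell$, the optional elements of batch $\ell$ are uniform and pairwise independent. Consider, for each slot, the event that its optional element lies in $D_C$ and no other optional element of the batch lies in $D_C\cup(B\setminus H)$. These events are disjoint, so the batch is useful for $C$ with probability at least
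$$\frac{k|D_C|}{n}\Big(1-\frac{2ks}{n}\Big)\ge\frac1{250}.$$
By (3) and a union bound over $\mathcal L$, for large $K$ more than half of the walks have at least $L/500$ useful batches for every $C\in\mathcal L$. Fix such a walk that is also light.

In its main experiment, enter exactly the clean batches and add all their elements that lie in $H$. This is a valid run, and its final set $A\subseteq H$ is returned.

*Excluding the old centers.* Suppose a flat $P\supseteq A$ has $|C\setminus P|\le11\alpha$ for some $C\in\mathcal L$. Apply Lemma 8 to the experiments of our walk with reference $C$. The useful batches give $\nu\ge L/500$, and $\pi\le1.1\varepsilon$. Also $\ln\rho(C)\le k\alpha/n\le\varepsilon/10$. Therefore
$$\ln\Big(\frac1n\sum_y\frac{\Phi_y}{\rho(C)^L}\Big)\ge L\Big(\frac{1-1.1\varepsilon}{500}\ln\frac32-1.1\varepsilon\ln2-\frac{\varepsilon}{10}\Big)\ge0.0007L.$$
For large $K$ this exceeds $\ln(18R^3)$, contradicting the choice of a light walk. ∎

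## 4 Min-Quotient with the Optimal Exponents

We return to the original ground set, without added elements. Write $T(w)=\binom{w+c}{c}$.

**Theorem 2.** *The number of minimum non-empty quotients of a $c$-strongly-quotient-bounded polymatroid is at most*
$$(c+1)\,r\,T\big(\min\{rq,(c+1)n\}\big)=O\big(r\min\{n,rq\}^c\big).$$
*A randomized algorithm finds one with probability at least $2/3$, using $O(rn^{c+1}\log^2r)$ oracle calls and arithmetic operations.*

### 4.1 Branching Contraction Algorithm

A call receives a live set $A$ of contracted elements, a set $U$ of undecided elements, and an integer budget $b\ge0$. The budget bounds the number of elements of $U$ in the quotient being sought.

> **Algorithm 2:** $\mathrm{Search}(A,U,b)$.
>
> 1. Compute $x=g(A)$ and $x_e=g(A+e)$ for all $e$. Record the quotient $\mathcal N\setminus\operatorname{span}(A)$. Remove the elements of $\operatorname{span}(A)$ from $U$.
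> 2. Set $b\leftarrow\min\big\{b,\ |U|-\big\lceil\frac1x\sum_{e\in U}(x_e-c)^+\big\rceil\big\}$.
> 3. While $b\ge0$ and some $e\in U$ has $x_e\le c$: remove $e$ from $U$, call $\mathrm{Search}(A+e,U,b)$ if $x_e\ge1$, and then decrease $b$ by one.
> 4. Stop if $b<0$ or $U=\emptyset$. Otherwise put $m=|U|-b$. Let $U_1$ consist of $m$ elements of $U$ with the largest $x_e$, and let $U_2=U\setminus U_1$. Select one uniform element of $U_1$ and, independently, each element of $U_2$ with probability $1/m$. Call $\mathrm{Search}(A+e,U-e,b)$ for each selected $e$.

Step 2 leaves $b\ge0$, and Step 3 preserves $|U|-b$. Hence, whenever Step 4 selects elements,
$$m\ge1,\qquad c<x_e<x\ \ (e\in U),\qquad\sum_{e\in U}(x_e-c)\le xm.\tag{4}$$
Each element of $U$ is then selected with probability $1/m$. The initial budget is at most $n$, so $b\le n$ in every call.

### 4.2 Size of the Recursion

Let $\widehat T(w)=T(\min\{w,(c+1)n\})$. For the current values of $A,U,b$, define
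$$a_y=b-|\{e\in U:x_e<y\}|,\qquad W_y=\sum_{z=c+1}^ya_z^+,\qquad d=\min\{x-1,c\}.$$
The *potential* is
$$\Psi=\binom{b+d}{d}+(c+1)\sum_{y=c+1}^{x-1}\widehat T(W_y).$$
At the start of every call, $\Psi\ge\max\{1,x-c\}$.

**Lemma 9.** *The expected total potential of the children of a call is at most the potential of that call.*

*Proof.* Steps 1 and 2 do not increase $\Psi$. An iteration of Step 3 leaves all $W_y$ unchanged. If it creates a child, that child has corank at most $d$ and hence potential at most
$$\binom{b+d-1}{d-1}=\binom{b+d}{d}-\binom{b-1+d}{d}.$$
The decrease of $b$ pays for this child.

Consider Step 4, where $d=c$. For $y<x_e$, contracting $e$ cannot increase $a_y$, since $g$ is non-increasing. So the child for $e$ has potential at most
$$T(b)+(c+1)\sum_{y=c+1}^{x_e-1}\widehat T(W_y).$$
Exactly $m+a_{y+1}$ elements have $x_e\ge y+1$. Summing over $e\in U$, we obtain at most $m\Psi+\Delta$, where
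$$\Delta=bT(b)+(c+1)\sum_{y=c+1}^{x-1}a_{y+1}\widehat T(W_y).$$
It remains to prove $\Delta\le0$.

The sequence $a_y$ decreases weakly from $a_{c+1}=b$ to $a_x=-m$. Put $W=W_x$ and $Z=\sum_{y=c+1}^x(-a_y)^+\ge m$. By (4),
$$W-Z=\sum_{e\in U}(x_e-c)-(x-c)m\le cm.\tag{5}$$
We use the identity $\sum_{w=0}^{v-1}T(w)=vT(v)/(c+1)$. It gives $bT(b)=(c+1)\sum_{w<b}\widehat T(w)$.

If $a_{y+1}>0$, then $a_{y+1}\widehat T(W_y)\le\sum_{w=W_y}^{W_{y+1}-1}\widehat T(w)$. If $a_{y+1}<0$, then $W_y=W$. Thus
$$\frac{\Delta}{c+1}\le\sum_{w=0}^{W-1}\widehat T(w)-Z\,\widehat T(W).$$
For $W\le(c+1)n$, the sum equals $\widehat T(W)\,W/(c+1)$. For $W>(c+1)n$, it equals $\widehat T(W)(W-cn)$. By (5) and $m\le\min\{Z,n\}$, both are at most $Z\,\widehat T(W)$. ∎

### 4.3 Success Probability Analysis

Fix a maximum flat $H$. A call is *faithful* if
$$A\subseteq H,\qquad H\setminus\operatorname{span}(A)\subseteq U,\qquad|U\setminus H|\le b.$$
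A call *reaches* $H$ if $\operatorname{span}(A)=H$. Define $\psi(x)=1+4(c+1)\sum_{i=1}^x1/i$.

**Lemma 10.** *In the recursion started by a faithful call of corank $x$, the expected number of calls reaching $H$ is at least $1$. At least one such call occurs with probability at least $1/\psi(x)$.*

*Proof.* We use induction on $x$, and may assume $\operatorname{span}(A)\ne H$.

No flat is larger than $H$. So after Step 1, every flat $P\supseteq A$ satisfies
$$|P\cap U|\le|H|-|\operatorname{span}(A)|=|H\cap U|.$$
By Lemma 1, Step 2 therefore preserves $|U\setminus H|\le b$.

Step 3 preserves this inequality as long as it removes elements outside $H$. If it meets an element of $H$, the first such element creates a faithful child, and induction applies.

Otherwise we reach Step 4 with $|H\cap U|\ge m$. Choose $H'\subseteq H\cap U$ of size $m$. Each selected element of $H'$ creates a faithful child, and the expected number selected is $1$. This proves the first assertion.

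For the second, put $j=|H'\cap U_2|$ and $D=\sum_{e\in H'}(x-x_e)$. By (4) and the choice of $U_1$,
$$\sum_{e\in U_2}(x_e-c)\le\sum_{e\in U_1}(x-x_e+c)\le(c+1)D.$$
Consequently
$$jx=\sum_{e\in H'\cap U_2}\big((x-x_e+c)+(x_e-c)\big)\le2(c+1)D.\tag{6}$$

For $e\in H'$, let $\pi_e\ge1/\psi(x_e)$ be the probability that the recursion of its child reaches $H$. Let $Y$ be the sum of $1/\pi_e$ over the selected $e\in H'$ for which this happens. Then $\mathbb EY=1$.

Two elements of $U_1$ are never selected together, and any other pair is selected with probability $1/m^2$. Hence
$$\mathbb EY^2\le\frac1m\sum_{e\in H'}\psi(x_e)+\frac{2j}m\le\psi(x)-\frac{4(c+1)D}{xm}+\frac{2j}m\le\psi(x),$$
where the last step uses (6). Cauchy–Schwarz gives $\Pr[Y>0]\ge1/\psi(x)$. ∎

*Proof of Theorem 2.* For $q\le b\le n$, the call $\mathrm{Search}(\emptyset,\mathcal N,b)$ is faithful to every maximum flat. Since $W_y\le rb$, its potential $\Psi_0$ is at most $(c+1)r\,\widehat T(rb)$.

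Consider any class of calls defined by their arguments, such that no member is an ancestor of another. Lemma 9 and induction show that the expected total potential of the class is at most $\Psi_0$.

First take $b=q$ and the class of calls reaching some maximum flat. These calls have no children and have potential at least $1$. By Lemma 10, the number of maximum flats is at most $\Psi_0$.

For the algorithm take $b=n$, so that $\Psi_0=O(rn^c)$. Corank strictly decreases along the recursion. Thus the expected number of calls of corank $x$ is at most $\Psi_0/\max\{1,x-c\}$. Summing over $x$ gives $O(rn^c\log r)$ calls, each costing $O(n)$.

By Lemma 10, $O(\log r)$ independent repetitions record a minimum quotient with probability at least $5/6$. Stop if the cost exceeds six times the bound on its expectation, and return the smallest recorded quotient. ∎

## 5 Lower Bounds

**Theorem 3.** *The following hold for $c$-strongly-quotient-bounded polymatroids.*

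1. *Fix $i\ge0$, let $n$ be large, and put $r=(c+1)n^i$. There is an instance with $\Omega(rn^c)$ minimum quotients. Every randomized algorithm that solves Min-Quotient on instances with these parameters, with probability at least $2/3$, needs $\Omega(rn^{c+1})$ oracle calls.*
2. *There is a constant $K_c$ such that, for all $r\ge c+1$ and $n\ge K_c\log r$, some instance has $\Omega(rn^c/\log^{c+1}r)$ minimum quotients.*

In part 1, the case $i=0$ forces the exponents of $n$ in Theorem 2, and letting $i$ grow forces the exponent of $r$. Part 2 is proved in Appendix A.

When checking (1), we may delete the elements of rank zero in a minor. A minor of rank at most $c+1$ then satisfies (1) automatically, with $Q$ its whole ground set.

*Proof of part 1.* Put $u_j=(j+1)^+$ for $j\le c$ and $u_j=(c+1)n^{j-c}$ for $j\ge c$. This sequence is non-decreasing and convex. Hence
$$g(A)=u_{c+i-|A|}$$
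is the corank function of a polymatroid of rank $r$. Its maximum flats are the $\binom{n}{c+i}=\Omega(rn^c)$ sets of size $c+i$.

Consider a minor $(A,S)$ of rank greater than $c+1$, and put $j=c+i-|A|>c$. If $A\cup S$ is live, every singleton of $S$ is a quotient of the minor, and (1) follows from subadditivity. Otherwise every $j$-subset $S'$ of $S$ satisfies (2), because $|S|u_{j-1}\le u_j$.

Now choose a set $Z$ of size $c+i+1$. Define $g_Z$ by changing $g(Z)$ from $0$ to $1$, which preserves monotonicity. The inequality
$$g_Z(A)+g_Z(A+e+e')\ge g_Z(A+e)+g_Z(A+e')$$
for distinct $e,e'\notin A$ could fail only if $Z$ appears on the right. In that case both sides equal $1$. So $g_Z$ is again a corank function, and $Z$ is its unique maximum flat.

Only minors with $A\subseteq Z\subseteq A\cup S$ have changed. Take one of rank greater than $c+1$. Again $j>c$, so its singleton values have not changed.

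- If $A\cup S\ne Z$, the verification of (2) above still applies.
- If $A\cup S=Z$, deleting any two elements of $S$ lowers the rank, so there is a non-empty quotient of size at most two. The minor has $j+1\ge3$ elements, each of rank $(1-1/n)u_j\ge2u_j/3$, and its rank is less than $u_j$. Thus (1) holds.

Every $g_Z$ therefore gives a valid instance, and it agrees with $g$ except at $Z$. For uniformly random $Z$, an algorithm with $t$ queries outputs $\mathcal N\setminus Z$ with probability at most $(t+1)/\binom{n}{c+i+1}$. Success probability $2/3$ requires $t=\Omega(rn^{c+1})$. ∎

## 6 Conclusion

Min-Quotient for strongly quotient-bounded polymatroids is solvable in deterministic polynomial time. The optimal exponents are given by $rn^c$ for the number of solutions and, up to logarithmic factors, by $rn^{c+1}$ for randomized oracle calls.

Two questions remain. Can a deterministic algorithm run in time $r^{O(1)}n^{c+O(1)}$? Does the bound $O(rn^c)$ hold for weighted elements, with $n$ counting each element once, when Definition 1 holds for all weights?

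## A Proof of Theorem 3, Part 2

**Construction.** Take disjoint classes $X,Y_1,\dots,Y_{2\ell}$, each of size $b\ge c+1$. Put $a_0=0$ and
$$a_d=(c+2)(\ell+1)\binom{\ell+d}{d-1}-1\qquad(1\le d\le\ell).$$
For $\ell\ge1$ we have $a_1\ge\max\{c,\ell\}+1$. For $2\le d\le\ell$, the ratio $(a_d+1)/(a_{d-1}+1)$ equals $(\ell+d)/(d-1)\ge2$. Hence
$$a_d\ge2a_{d-1},\qquad a_{d-1}+\tfrac12\le\frac{d-1}{\ell+d}\,a_d.\tag{7}$$

For a set $A$, let $d$ be $\ell$ minus the number of classes $Y_i$ that $A$ meets. Put $t=(c+1-|A\cap X|)^+$ and $\iota=\mathbf 1[A\cap X=\emptyset]$. Define
$$g(A)=\begin{cases}(1+\iota)a_d+t,&d\ge0,\\0,&d<0.\end{cases}$$
This function is non-increasing. It is convex in $d$ and in $|A\cap X|$, and the decrease caused by adding an element of $X$ is non-decreasing in $d$. So it is supermodular.

The resulting polymatroid has rank $2a_\ell+c+1$. Its maximum flats consist of $\ell$ classes $Y_i$ and $c$ elements of $X$. There are $\binom{2\ell}{\ell}\binom bc$ of them.

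**Verification of (1).** Let $h$ be a minor $(A,S)$ with no elements of rank zero.

Suppose first that $A\cup S$ is live. Deleting from $S$ all its elements in any one class lowers the rank. Thus some non-empty quotient is no larger than the smallest non-empty intersection of $S$ with a class. For each class $V$ and each $e\in S\cap V$, we have $h(S\cap V)\le h(e)+c$. Subadditivity over the classes gives (1).

Suppose next that $A\cup S$ is not live, and let $d,t,\iota$ refer to $A$. If $d=0$, the rank is at most $c+1$. Otherwise we verify (2).

- If $d\ge2$, let $S'$ consist of $S\cap X$ and the $d-1$ largest intersections of $S$ with the $\ell+d$ classes $Y_i$ missed by $A$. Then $|S'|\ge|S\cap X|+\frac{d-1}{\ell+d}|S\setminus X|$. By (7), each $e\in S\setminus X$ has $g(A+e)-c\le\frac{d-1}{\ell+d}g(A)$. This gives (2).
- If $d=1$ and $\iota=0$, each $e\in S\setminus X$ has $g(A+e)\le c$. Take $S'=S\cap X$.
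- If $d=1$ and $\iota=1$, then $g(A+e)-c$ is at most $g(A)/2$ on $X$. It is at most $g(A)/(2\ell+2)$ on the $\ell+1$ remaining classes. Take $S'$ to be the largest intersection of $S$ with one class.

**Choice of parameters.** Choose the largest $\ell\ge0$ for which the rank is at most $r$. Then $\ell=O(\log r)$ and $\binom{2\ell}{\ell}=\Omega(r/\log r)$. Put $b=\lfloor n/(2\ell+1)\rfloor$, which is at least $c+1$ when $K_c$ is large.

Increase $g(\emptyset)$ to $r$, say by $\delta$. This preserves supermodularity and all quotients, and it affects only minors with $A=\emptyset$. For those minors, the left side of (1) grows by $\delta|Q|$ and the right side by $\delta|S|$, so (1) still holds.

Finally, add elements of rank zero to reach exactly $n$ elements. The number of minimum quotients is
$$\binom{2\ell}{\ell}\binom bc=\Omega\!\left(\frac{rn^c}{\log^{c+1}r}\right).\qquad∎$$
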